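\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\fais}{\mathcal{F}}
\newcommand{\gais}{\mathcal{G}}
\newcommand{\chow}{\mathrm{CH}}

\title{An elementary construction of stable resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Mistretta's theorem that an ideal sheaf on a
smooth projective variety has a resolution by twisted trivial bundles ending in
a stable vector bundle. The proof applies to every torsion free sheaf, in any
characteristic.
\end{abstract}

\section{Introduction}

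Fix an algebraically closed field $\Bbbk$ and a polarized smooth projective
variety $(X,H)$ of dimension $n\geq 2$ over it.

Mistretta proved in \cite{mis} that the ideal sheaf of any closed subscheme
$Z\subset X$ has a resolution
$$0\to E\to P_{n-2}\to\dots\to P_0\to\ii_Z\to 0,$$
with $P_i=V_i\otimes\oo_X(-m_iH)$ and $E$ a stable vector bundle. He deduced that
stable bundles generate the rational Chow ring, the $K$-theory and the derived
category of $X$. His proof restricts the whole resolution to a curve, in such a
way that each step becomes the evaluation map of a complete space of sections.
Stability is then carried from each syzygy to the next by Butler's theorem
\cite{but}: on a curve of genus $g\geq 1$, the evaluation map of a stable bundle
of slope greater than $2g$ has stable kernel.

In this note we keep Mistretta's idea of lifting sections from a curve, but we
need neither Butler's theorem nor the induction along the resolution. All the
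steps except the last are arbitrary. In the last one we choose the sections so
that their relations on the curve can be written down. They form the bundle
$$\ker\,(L_1\oplus\dots\oplus L_q\to\oo_p),$$
where the $L_j$ are distinct line bundles of the same degree and $p$ is a point,
and the stability of this bundle takes a few lines to check. The only tools are
Riemann--Roch on a curve and the textbook theorems of Bertini, Serre and
Auslander--Buchsbaum.

Stable bundles of this shape are well known in Brill--Noether theory
(cf.\ \cite[Th\'eor\`eme A.5]{mer} and \cite[Proposition 2.9]{ln}). It is also
classical to view a bundle on a curve as an elementary transformation of a
trivial one; Mathur \cite{mat} uses this to extend bundles from a curve to stable
bundles on $X$. Our point is that such a stable bundle occurs as a syzygy of a
twist of \emph{any} given bundle. This is in contrast with complete spaces of
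sections. On $X$ these give stable kernels for large twists of a torsion free
sheaf of rank one (Rekuski \cite{rek}), or of a Gieseker stable sheaf on a
surface, but Gieseker stability is necessary (Mondal \cite{mon}).

Section \ref{curve} contains the construction on a curve. In Section
\ref{general} we lift it to $X$ and recover the statements on generators.

\subsection{Notations}

Sheaves are coherent, points are closed, and $\fais(m)=\fais\otimes\oo_X(mH)$.
The slope of a nonzero torsion free sheaf is
$\mu(\fais)=c_1(\fais)\cdot H^{n-1}/\operatorname{rk}\fais$. We call $\fais$
\emph{stable} if $\mu(S)<\mu(\fais)$ for all subsheaves $S$ with
$0<\operatorname{rk}S<\operatorname{rk}\fais$; it is enough to test those with
$\fais/S$ torsion free. This notion does not change if we twist $\fais$ by a line
bundle or replace $H$ by a multiple.

For an effective divisor $D$ on a curve we write $\oo_D=\oo/\oo(-D)$. In
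particular $\oo_p$ is the skyscraper sheaf of length one at $p$.

\section{Vector bundles on a curve}
\label{curve}

In this section $C$ is a smooth projective curve of genus $g\geq 1$, and
$\oo_C(1)$ is a very ample line bundle of degree $d$.

\begin{prop}
\label{main}
Let $F$ be any vector bundle of rank $r\geq 1$ on $C$, and let $q\geq r$. For
every $m\gg 0$ such that $\deg F(m)\equiv 1 \pmod q$, there is an exact sequence
$$0\to K\to\oo_C^{\,r+q}\to F(m)\to 0$$
with $K$ stable.
\end{prop}

\subsection{Proof of the proposition}

We begin with the bundle that will appear as the kernel (cf.\ \cite{mer,ln}).

\begin{lem}
\label{stable}
Let $L_1,\dots,L_q$ be pairwise non-isomorphic line bundles of the same degree
$a$. The kernel $K$ of a map $L_1\oplus\dots\oplus L_q\to\oo_p$ which is nonzero
on every summand is stable.
\end{lem}

\begin{proof}
Let $S\subset K$ have rank $s$, with $0<s<q$. For some set $J$ of $s$ indices,
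the projection $\pi\colon S\to\bigoplus_{j\in J}L_j$ is generically an
isomorphism, hence injective. If $\pi$ were onto, its inverse would give a
nonzero map $L_j\to K$ for $j\in J$. As $\operatorname{Hom}(L_j,L_i)=0$ for
$i\neq j$, the image would be the summand $L_j$, which does not lie in $K$. So
$\deg S\leq sa-1$, and
$$\mu(S)\leq a-1/s<a-1/q=\mu(K).$$
Thus $K$ is stable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
After twisting $F$, which only shifts $m$, we can fix an inclusion
$\oo_C^r\subset F$. The quotient is a torsion sheaf whose stalks are generated by
$r\leq q$ elements. By the structure of modules over a discrete valuation ring,
$$F/\oo_C^r\cong\oo_{B_1}\oplus\dots\oplus\oo_{B_q}$$
for some effective divisors $B_j$, possibly zero. Write $\deg F(m)=q\ell+1$, and
take $m$ so large that $md\geq 2gq$ and $\ell\geq\deg B_j+2gr+q$ for all $j$.

\medskip
\emph{The first $r$ sections.}
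By Bertini's theorem there are $t_1,\dots,t_r\in H^0(\oo_C(m))$ whose divisors
$D_1,\dots,D_r$ are reduced, and disjoint from each other and from the $B_j$. Put
$D=\sum D_i$, and let $T$ be the cokernel of
$$\iota\colon\oo_C^r\xrightarrow{\ \operatorname{diag}(t_1,\dots,t_r)\ }
\oo_C(m)^r\subset F(m).$$
It has length $q\ell+1$, and since $D$ misses the $B_j$ we have
$T\cong\bigoplus_j\oo_{B_j}\oplus\oo_D$.

\medskip
\emph{Cutting $T$ into equal parts.}
We share out the points of $D$, all but one, among $B_1,\dots,B_q$, so that the
enlarged divisors $\Delta_1,\dots,\Delta_q$ satisfy:
\begin{enumerate}
\item[(a)] each $\Delta_j$ contains at least $2g$ points of each $D_i$;
\item[(b)] the $\Delta_j$ have degree $\ell$, and no two are linearly equivalent.
\end{enumerate}
To do so, first give each $B_j$ its own $2g$ points of each $D_i$. All degrees
are now at most $\ell-q$. Then, for $j=1,\dots,q$ in turn, add unused points to
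the $j$-th divisor until it has degree $\ell+1$, and take back one of the points
just added. There are enough points, since the total length is $q\ell+1$ and the
other divisors have degree at most $\ell$. There are more than $q$ choices for
the point taken back, and they give different divisor classes because $g\geq1$.
So we can avoid the classes of $\Delta_1,\dots,\Delta_{j-1}$.

At the end one point $p$ of $D$ is left. It lies in no $\Delta_j$, and
$$T\cong\oo_{\Delta_1}\oplus\dots\oplus\oo_{\Delta_q}\oplus\oo_p.$$

\emph{The other $q$ sections.}
Let $F_j\subset F(m)$ be the inverse image of the summand
$\oo_{\Delta_j}\oplus\oo_p=\oo_{\Delta_j+p}$ of $T$. It contains
$\bigoplus_i\oo_C(D_i\cap\Delta_j)$, with torsion quotient. By (a) these $r$ line
bundles have degree at least $2g$. Hence $H^1(F_j(-x))=0$ for all $x\in C$, and
$F_j$ is globally generated. A general section $\sigma_j$ of $F_j$ therefore
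generates the quotient $\oo_{\Delta_j+p}$: it only has to avoid one hyperplane of
$H^0(F_j)$ for each point of the support.

\medskip
\emph{The kernel.}
The map $(\iota,\sigma_1,\dots,\sigma_q)\colon\oo_C^r\oplus\oo_C^q\to F(m)$ has
the same kernel and cokernel as the induced map $\bar\sigma\colon\oo_C^q\to T$.
The component $\oo_C^q\to\bigoplus_j\oo_{\Delta_j}$ of $\bar\sigma$ is diagonal
and surjective, with kernel $\bigoplus_j\oo_C(-\Delta_j)$. The remaining
component maps each $\oo_C(-\Delta_j)$ onto $\oo_p$, because
$p\notin\Delta_j$. So $\bar\sigma$ is surjective, and its kernel is
$$K=\ker\big(\oo_C(-\Delta_1)\oplus\dots\oplus\oo_C(-\Delta_q)\to\oo_p\big),$$
which is stable by (b) and Lemma \ref{stable}.
\end{proof}

\section{The general case}
\label{general}

We return to the variety $X$ of dimension $n\geq2$ and its ample divisor $H$.
Mistretta's theorem is the case $\fais=\ii_Z$ of the following.

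\begin{thm}
\label{gen}
Every torsion free sheaf $\fais$ on $X$ has a resolution
\begin{equation}
\label{res}
0\to E\to P_{n-2}\to\dots\to P_0\to\fais\to 0
\end{equation}
in which $E$ is a stable vector bundle and $P_i=V_i\otimes\oo_X(-m_iH)$, for some
finite dimensional vector spaces $V_i$ and integers $m_i$.
\end{thm}

\subsection{Proof of the theorem}

Two standard facts take us from a curve to $X$. The first is the usual dimension
count for general sections, and the second is discussed in \cite{mis21}.

\begin{lem}
\label{lift}
Let $C\subset X$ be a curve, let $\gais$ be a sheaf on $X$ whose fibres
$\gais\otimes\Bbbk(x)$ have dimension at most $\rho$, and let $N\geq\rho+n$. For
$m\gg0$, every surjection $\oo_C^N\to\gais(m)|_C$ lifts to a surjection
$\oo_X^N\to\gais(m)$.
\end{lem}

\begin{proof}
Put $\gais'=\ker(\gais\to\gais|_C)$, and take $m$ so large that $\gais'(m)$ is
globally generated and $H^1(\gais'(m))=0$. The lifts of the given map then form a
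nonempty affine space $A$ under $H^0(\gais'(m))^N$. All of them are surjective
along $C$, by Nakayama's lemma. For $x\notin C$, the affine map
$A\to\operatorname{Hom}(\Bbbk^N,\gais(m)\otimes\Bbbk(x))$ is onto, and in its
target the non-surjective matrices have codimension at least $N-\rho+1>n$. Hence
the closed set of pairs $(\varphi,x)\in A\times X$ with $\varphi$ not surjective
at $x$ has dimension less than $\dim A$, and cannot project onto $A$.
\end{proof}

\begin{lem}
\label{restr}
Let $Y\in|H|$ be smooth and irreducible, and let $M$ be a torsion free sheaf on
$X$. If $M|_Y$ is torsion free and stable with respect to $H|_Y$, then $M$ is
stable.
\end{lem}

\begin{proof}
A local equation of $Y$ is a non-zero-divisor on any torsion free sheaf. So a
finite locally free resolution of such a sheaf stays exact on $Y$, and
restriction preserves its rank and slope. Let $S\subset M$, with
$0<\operatorname{rk}S<\operatorname{rk}M$ and $M/S$ torsion free. Then
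$\mathcal{T}or_1(M/S,\oo_Y)=0$, so $S|_Y$ is a subsheaf of $M|_Y$, and
$\mu(S)=\mu(S|_Y)<\mu(M|_Y)=\mu(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
If $\fais=0$, take $E=P_{n-2}=\oo_X$ and all other terms zero. Suppose
$\fais\neq0$. Replacing $H$ by a multiple, we may assume that $H$ is very ample
and that $(K_X+(n-1)H)\cdot H^{n-1}\geq0$. By Serre's theorem there is an exact
sequence
\begin{equation}
\label{start}
0\to\gais\to P_{n-3}\to\dots\to P_0\to\fais\to0
\end{equation}
with the $P_i$ of the required form; for $n=2$ this means $\gais=\fais$. Adding a
redundant generator if necessary, we have $\gais\neq0$. Thus $\gais$ is torsion
free of some rank $r\geq1$, and so is locally free outside a closed set of
codimension at least $2$.

By Bertini's theorem, $n-1$ general members of $|H|$ cut out a chain of smooth
irreducible varieties
$$X\supset X_1\supset\dots\supset X_{n-1}=C,$$
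where the curve $C$ misses that closed set. It has degree $d=H^n$ and, by
adjunction, genus at least $1$.

Let $\rho\geq r$ bound the dimensions of the fibres of $\gais$, and fix
$q\geq\rho+n$ prime to $rd$. Then $\deg\gais(m)|_C=\deg\gais|_C+mrd$ is congruent
to $1$ modulo $q$ for all $m$ in an arithmetic progression. For every large $m$
in this progression, Proposition \ref{main} gives a surjection
$\oo_C^{r+q}\to\gais(m)|_C$ with stable kernel $K$, and Lemma \ref{lift} lifts it
to an exact sequence
\begin{equation}
\label{last}
0\to M\to\oo_X^{r+q}\to\gais(m)\to0.
\end{equation}
Twisting by $\oo_X(-m)$ and joining this to (\ref{start}), we obtain (\ref{res})
with $E=M(-m)$.

The stalks of $\fais$ have depth at least $1$, hence projective dimension at most
$n-1$ by the Auslander--Buchsbaum formula. So the $(n-1)$-th syzygy $E$ is
locally free. As $\gais$ is locally free near $C$, the sequence (\ref{last})
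stays exact on $C$, and $M|_C=K$. Applying Lemma \ref{restr} along the chain, we
find that $M$ is stable, and so is $E$.
\end{proof}

\begin{rmk}
In the resolution built in \cite{mis} the intermediate syzygies are stable
sheaves too. This can be arranged here by using (\ref{last}) at every step.
Indeed, a torsion free sheaf stays torsion free on a general hyperplane section
(cf.\ \cite[\S1.1]{hl}). So for any nonzero torsion free $\gais$ and a general
chain, (\ref{last}) stays exact on each $X_i$. The sheaves $M|_{X_i}$ are then
torsion free, and Lemma \ref{restr} still applies.
\end{rmk}

\subsection{Stable vector bundles as generators}

The applications given in \cite{mis} now follow directly, with no reduction to
ideal sheaves.

\begin{cor}
Stable vector bundles generate the group $K(X)$ and the triangulated category
$\mathcal{D}^b(X)$. Their Chern characters span the $\mathbb{Q}$-vector space
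$\chow^*_{\mathbb{Q}}(X)$.
\end{cor}

\begin{proof}
Any sheaf is a quotient of some $V\otimes\oo_X(-m)$ by a torsion free subsheaf.
By Theorem \ref{gen} it has a finite resolution by direct sums of stable vector
bundles, since line bundles are stable. This proves the first assertion, as
sheaves generate $K(X)$ and $\mathcal{D}^b(X)$. The second follows because
$\operatorname{ch}\colon K(X)\otimes\mathbb{Q}\to\chow^*_{\mathbb{Q}}(X)$ is an
isomorphism \cite[Example 15.2.16]{ful}.
\end{proof}

On a surface we also recover the integral statement, by a variant of the
coprimality argument of \cite{mis}.

\begin{cor}
If $X$ is a surface, the second Chern classes of stable vector bundles generate
the group $\chow^2(X)$.
\end{cor}

\begin{proof}
Let $\Gamma$ be the subgroup they generate, and take $H$ as in the proof of the
theorem. Let $Z$ be a point or the empty set. For $\gais=\ii_Z$, the sequence
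(\ref{last}) gives
$$c_2(M)=m^2H^2-[Z]\in\Gamma$$
for all large $m$ with $md\equiv1\pmod q$. Taking $Z=\emptyset$ and the two
coprime values $m$ and $m+q$, we get $H^2\in\Gamma$. Hence $\Gamma$ contains the
class of every point.
\end{proof}

\end{document}
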